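\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\roman*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cvar}{\mathcal{C}}
\newcommand{\Sh}{\mathrm{Sh}}
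\newcommand{\wkclo}[1]{\operatorname{wk-cl}(#1)}
\newcommand{\ub}{\vartriangleleft}

\title{Uniformisation and metrisation of locales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54E15, 54E35, 06D22, 03F65, 18B25}
\keywords{uniform locale, metric locale, overt locale, complete regularity, scattered topos}

\begin{document}

\begin{abstract}
In classical mathematics a locale admits a uniformity precisely when it is completely regular. This fails constructively, and a characterisation of the uniformisable locales has been missing since Johnstone began the constructive theory in 1991.

We supply one, and we also characterise the metrisable and the completely metrisable locales, in any topos with natural numbers object. The results rest on a separation axiom, star-regularity, which lies strictly between regularity and weak regularity. An overt locale is uniformisable if and only if it satisfies the interpolative form of this axiom. Under Dependent Choice this says that it embeds in a power of one particular complete metric locale, which takes over the role of the unit interval. The axiom itself holds if and only if the locale becomes metrisable after pulling back along an open surjection.

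Completeness meets an obstruction that has no classical counterpart. We identify it and deduce that the theorem of Stone and Isbell, by which every metrisable locale admits a complete uniformity, holds in a topos exactly when that topos is scattered.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The constructive theory of uniform locales was begun by Johnstone \cite{Johnstone} and developed by Manuell \cite{Manuell}, but it has not so far been able to say which locales it applies to. The classical answer, complete regularity, is far too restrictive. Every discrete locale carries a uniformity, though it is regular only if it has decidable equality. Over a base space, uniform locales include bundles of metric spaces with upper semicontinuous distance, and these need not be Hausdorff.

Johnstone showed that among overt locales complete regularity implies uniformisability, which in turn implies weak regularity. Manuell sharpened the two bounds to strong regularity and `strong weak regularity' and left the exact characterisation open \cite[\S 3]{Manuell}. It is tempting to guess that the second bound is the answer, but this guess turns out to be equivalent to excluded middle (Proposition~\ref{prop:weak}).

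In this paper we solve the problem, together with the corresponding problems for metrics and complete metrics. Call an open $a$ \emph{star-below} $b$ if the locale is covered by opens which lie in $b$ provided that they meet $a$. An overt locale is uniformisable if and only if it is regular with respect to an interpolative part of this relation (Theorem~\ref{thm:unif}). The link with real-valued functions can then be restored by changing the interval. There is a complete metric locale $\UU$, classically equal to $[0,1]$, such that under Dependent Choice the uniformisable locales are the overt sublocales of its powers (Theorem~\ref{thm:cube}). The metrisable locales are characterised without any choice by a form of Moore's criterion (Theorem~\ref{thm:metr}). It follows that regularity for the star-below relation is exactly what is needed for a locale to become metrisable after pulling back along an open surjection (Theorem~\ref{thm:potential}).

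The results on completeness depart furthest from the classical picture. By theorems of Stone \cite{Stone} and Isbell \cite{Isbell}, every metrisable locale classically admits a complete uniformity. Constructively, the covers of the whole locale need not determine the covers of its opens, and we show that this is the only obstruction (Theorem~\ref{thm:complete}). The same condition decides whether a star-regular locale becomes completely metrisable along an open surjection (Theorem~\ref{thm:potential_complete}). In the final section we prove that it is automatic if and only if the ambient topos is scattered in the sense of Esakia, Jibladze and Pataraia \cite{EJP} (Theorem~\ref{thm:scattered}). In particular, the Stone--Isbell theorem is false in sheaves on the real line. For non-metrisable locales we characterise complete uniformisability only up to such a change of base; Remark~\ref{rem:choice} explains why the classical criterion is unavailable.

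We close the introduction with some related work. The star-below relation is the uniformly below relation for the nearness of all covers (see \cite{BPnear} for the classical theory), and a relation of the same form is used by Isaev \cite{Isaev} for point-set cover spaces. The use of interpolative relations to avoid Dependent Choice comes from \cite{BPreg}. Constructive and effective versions of Urysohn's metrisation theorem were given by Curi \cite{Curi} and Schr\"oder \cite{Schroder}. These assume forms of ordinary regularity, which metric locales need not satisfy.

Our metrisation arguments adapt classical ideas: Moore's theorem \cite[\S 5.4]{Engelking}, Williams's locally uniform spaces \cite{Williams}, Frink's chain argument \cite{Frink} and Frol\'{\i}k's complete sequences of covers \cite{Frolik}. The technique of studying metric locales over an open surjection is taken from Henry \cite{Henry}.

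\section{Background}

We work in a topos with natural numbers object, and use neither excluded middle nor choice unless we say so. Our terminology follows \cite{Manuell}, where proofs or references for the facts in the first two subsections can be found.

\subsection{Positivity and open relations}

We write $\O X$ for the frame of a locale $X$ and $\Omega$ for the frame of truth values. For $p \in \Omega$ we put ${!}^*(p) = \bigvee\{1 \mid p\}$. A \emph{cover} of $X$ is a set of opens with join $1$.

An open $a$ is \emph{positive}, written $a > 0$, if every family whose join lies above $a$ is inhabited. We say $a$ \emph{meets} $b$, written $a \between b$, if $a \wedge b > 0$. A locale is \emph{overt} if its positive opens form a base. In that case a join is positive if and only if one of its terms is, and $a \le {!}^*(a > 0)$. Hence any join may be restricted to its positive terms, and we do this without comment.

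An open $a$ of an overt locale has a \emph{weak closure} $\wkclo{a}$. This is an overt sublocale, and an open $w$ restricts to a positive open of it if and only if $w \between a$. We call $a$ \emph{weakly closed} if $\wkclo{a} \le a$. We write $a \prec b$ for the rather below relation $a^* \vee b = 1$.

Open relations on an overt locale $X$ can be manipulated in geometric logic. In particular, they can be composed, and an open $a$ has an image
\[E[a] = \{y \colon X \mid \exists x \colon X.\ x \in a \wedge (x,y) \in E\}.\]
A \emph{neighbourhood} will always mean a reflexive open relation, that is, an open neighbourhood of the diagonal. An open $w$ is \emph{$E$-small} if $w \oplus w \le E$. The $E$-small opens form a cover whenever $E$ is a neighbourhood, and an $E$-small open that meets $a$ lies in $E[a]$.

In the other direction, a cover $C$ gives a symmetric neighbourhood $\overline{C} = \bigvee_{w \in C} w \oplus w$, and
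\begin{equation}\label{eq:bar}
 \overline{C}[a] = \bigvee\{w \in C \mid w \between a\}, \qquad
 \overline{C} \circ \overline{C} = \bigvee\{w \oplus w' \mid w,w' \in C,\ w \between w'\}.
\end{equation}
If $C$ and $C'$ are covering downsets, then so is $C \cap C'$, and $\overline{C \cap C'} = \overline{C} \wedge \overline{C'}$.

\subsection{Uniformities, metrics and completions}

A \emph{uniformity} on an overt locale $X$ is a filter of neighbourhoods, called entourages, which is closed under converses and in which every $E$ has a \emph{square root}: an entourage $E'$ with $E' \circ E' \le E$. We write $a \ub b$ if $E[a] \le b$ for some entourage $E$. This relation is interpolative. The uniformity is \emph{admissible} if $b = \bigvee_{a \ub b} a$ for all $b$. The covers by $E$-small positive opens, for $E$ an entourage, generate the \emph{uniform covers}.

Metrics take values in the extended upper reals. So a metric amounts to a family of symmetric neighbourhoods $B_r$ for $r \in \Q_+$, read as `$d < r$', such that $B_r = \bigvee_{r' < r} B_{r'}$ and $B_r \circ B_{r'} \le B_{r+r'}$. It is admissible if the uniformity generated by the $B_r$ is. A locale is \emph{uniformisable} or \emph{metrisable} if it is overt and has an admissible uniformity or metric. We add the word \emph{completely} if this can be chosen to be complete.

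Let $Z$ be any locale. A \emph{$Z$-indexed proper filter} on $X$ is a map $F\colon \O X \to \O Z$ which preserves finite meets and satisfies $F(a) \le {!}^*(a > 0)$. It \emph{meets} a cover $C$ if $\bigvee_{c \in C} F(c) = 1$. For a uniform locale, $F$ is \emph{Cauchy} if it meets every uniform cover, and \emph{regular} if it equals
\[F^\ub\colon b \mapsto \bigvee_{a \ub b} F(a).\]

We use the following results from \cite[\S\S 3--4]{Manuell}. If $F$ is Cauchy, then $F^\ub$ is a regular Cauchy filter. The completion $\gamma\colon X \hookrightarrow \Cvar X$ classifies regular Cauchy filters. The generic such filter is $\gamma_*$, whose values generate $\O\Cvar X$, and $X$ is complete if and only if $\gamma$ is invertible. If a uniformity is not admissible, the opens satisfying $b = \bigvee_{a \ub b} a$ form the frame of a uniform locale $\Upsilon X$. It has the same positivity and uniformly below relations as $X$, and its uniform covers generate those of $X$. The completion of $X$ then means $\Cvar\Upsilon X$.

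\subsection{Change of base}

Given locales $X$ and $Y$, we write $X_Y$ for the locale in $\Sh(Y)$ defined by the projection $Y \times X \to Y$. Each $a \in \O X$ gives a \emph{constant} open $a_Y$. The constant opens form a base of $X_Y$, and $a \mapsto a_Y$ preserves joins and finite meets. If $X$ is overt then so is $X_Y$, and the statement $a_Y > 0$ has truth value ${!}^*(a > 0)$ \cite[\S 2.3]{Henry}.

If $Y$ is overt, the other projection $\pi\colon Y \times X \to X$ is open, with $\pi_!(y \oplus a) = \bigvee\{a \mid y > 0\}$. So $\pi_!\pi^*$ is the identity when $Y$ is also positive.

\begin{lemma}[{\cite[V.3]{JT}}]\label{lem:collapse}
For every inhabited set $A$ there is a positive overt locale $Y$ such that in $\Sh(Y)$ there is a surjection from $\N$ onto the constant sheaf $A$.
\end{lemma}
\begin{proof}
Take the locale of surjections $\N \to A$. It has a site consisting of the finite sequences in $A$. A sequence is covered by its one-step extensions and, for each $a \in A$, by its extensions that mention $a$. All these covers are inhabited, so the locale is overt and positive \cite[\S 2.3]{Henry}.
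\end{proof}

\section{Uniformisation}

The rather below relation asks every small enough open either to miss $a$ or to lie in $b$. We replace this disjunction by an implication.

\begin{definition}
For opens $a, b$ of an overt locale $X$ we set
\[C(a,b) = \{w \in \O X \mid w \between a \implies w \le b\} \qquad\text{and}\qquad E_{a,b} = \overline{C(a,b)}.\]
We say $a$ is \emph{star-below} $b$, and write $a \Subset b$, if the downset $C(a,b)$ is a cover. The locale $X$ is \emph{star-regular} if $b = \bigvee_{a \Subset b} a$ for all $b$. It is \emph{strongly star-regular} if the same holds with $\Subset$ replaced by some interpolative relation contained in it.
\end{definition}

\begin{remark}
An overt locale in $\Sh(B)$ is an open map $p\colon X \to B$. In these terms $a \Subset b$ says that $X$ is covered by opens $w$ with $w \wedge p^*p_!(w \wedge a) \le b$. That is, $w$ lies inside $b$ in every fibre in which it meets $a$. Everything below can be read in this way as a statement about bundles.
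\end{remark}

\begin{lemma}\label{lem:star}
Let $X$ be an overt locale.
\begin{enumerate}
 \item We have $a \Subset b$ if and only if $E[a] \le b$ for some neighbourhood $E$. In this case $E_{a,b}$ is such a neighbourhood.
 \item The relation $\Subset$ is contained in $\le$, and $a' \le a \Subset b \le b'$ implies $a' \Subset b'$. It is closed under finite meets and preserved by $f^*$ for every map $f$ between overt locales.
 \item If $a \prec b$ then $a \Subset b$, and if $a \Subset b$ then $\wkclo{a} \le b$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) If $E[a] \le b$ then $C(a,b)$ contains all the $E$-small opens. Conversely, $E_{a,b}[a] \le b$ by \eqref{eq:bar}.

ii) This follows from (i), using $a \le E[a]$, the inequality $(E \wedge E')[a \wedge a'] \le E[a] \wedge E'[a']$ and the inequality $((f \times f)^*E)[f^*(a)] \le f^*(E[a])$.

iii) Both $a^*$ and $b$ belong to $C(a,b)$, which gives the first claim. For the second, restrict the cover $C(a,b)$ to $\wkclo{a}$. Its members which are positive there meet $a$ and so lie in $b$.
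\end{proof}

The point of the canonical witnesses $E_{a,b}$ is that interpolation provides them with square roots.

\begin{theorem}\label{thm:unif}
An overt locale is uniformisable if and only if it is strongly star-regular.
\end{theorem}
\begin{proof}
The uniformly below relation of an admissible uniformity is interpolative, and it is contained in $\Subset$ by Lemma~\ref{lem:star}.

Conversely, let $\sqsubset$ be an interpolative relation witnessing strong star-regularity, and let $\E$ be the filter generated by the symmetric neighbourhoods $E_{a,b}$ for $a \sqsubset b$. A finite meet of square roots is a square root of the meet, so we need only find square roots for the generators.

Given $a \sqsubset b$, take $a \sqsubset c \sqsubset b$ and put $C = C(a,c) \cap C(c,b)$. Then $\overline{C} = E_{a,c} \wedge E_{c,b}$ lies in $\E$. Let $w, w' \in C$ with $w \between w'$. We claim that $w \vee w' \in C(a,b)$. Indeed, if $w \vee w'$ meets $a$ then one of the two does, say $w$. Then $w \le c \le b$. Consequently $w'$ meets $c$, and so $w' \le b$ as well. The claim gives $w \oplus w' \le E_{a,b}$, and hence $\overline{C} \circ \overline{C} \le E_{a,b}$ by \eqref{eq:bar}.

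Thus $\E$ is a uniformity. Since $E_{a,b}[a] \le b$, its uniformly below relation contains $\sqsubset$, and so it is admissible.
\end{proof}

We now turn to the description by functions. Maps into the Dedekind interval cannot suffice, since every sublocale of a power of it is regular. Instead we complete the set of \emph{upper} reals.

Let $I$ be the set of upper reals in $[0,1]$. An element $\xi \in I$ is a rounded upset of $\Q_+$ containing every $q > 1$, and we write $\xi < q$ for membership. For $r \in \Q_+$, say $\xi$ and $\eta$ are \emph{$r$-close} if
\[\xi < q \implies \eta < q + r \qquad\text{and}\qquad \eta < q \implies \xi < q + r\]
for all $q$. These relations generate a uniformity on the discrete locale $I$.

\begin{definition}
The locale $\UU$ is the completion of $I$ with respect to this uniformity.
\end{definition}

With excluded middle, $\UU$ is the usual unit interval. In general its uniformity has a countable base, so it is completely metrisable by the chain construction in the proof of Theorem~\ref{thm:metr} below.

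\begin{definition}
A \emph{star-scale} on an overt locale is a family of opens $(a_q)_{q \in \Q_+}$ with $a_p \Subset a_q$ for $p < q$ and $a_q = 1$ for $q > 1$. We write $a \lll b$ if there is a star-scale with $a \le a_q \le b$ for all $q \le 1$. The locale is \emph{completely star-regular} if $b = \bigvee_{a \lll b} a$ for all $b$.
\end{definition}

The following result takes the place of Urysohn's construction of a function from a scale.

\begin{lemma}\label{lem:urysohn}
If $a \lll b$ in an overt locale $X$, then there are a map $f\colon X \to \UU$ and an open $o$ of $\UU$ with $a \le f^*(o) \le b$.
\end{lemma}
\begin{proof}
Let $(a_q)$ be a star-scale between $a$ and $b$. For a positive open $v$, define $\xi_v \in I$ by declaring $\xi_v < q$ when $v \between a_p$ for some $p < q$. For $S \subseteq I$ put
\[F(S) = \bigvee\{w > 0 \mid \xi_v \in S \text{ for all positive } v \le w\}.\]
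This map preserves finite meets, and $F(S) \le {!}^*(S \text{ is inhabited})$. So it is an $X$-indexed proper filter on $I$.

We show that $F$ is Cauchy. Fix $n \ge 1$. The positive opens $w$ which lie in $C(a_{k/n}, a_{(k+1)/n})$ for all $k \ge 1$ cover $X$, as the condition is vacuous for $k \ge n$. Let $v, v' \le w$ be positive, for such a $w$, and suppose $\xi_v < q$. Then $v \between a_p$ for some $p < q$. Take $k$ with $(k-1)/n < p \le k/n$. Then $w$ meets $a_{k/n}$, so $v' \le w \le a_{(k+1)/n}$, and therefore $\xi_{v'} < q + 2/n$. Hence any two elements of $S_w = \{\xi_v \mid 0 < v \le w\}$ are $2/n$-close. Since $w \le F(S_w)$, the filter $F$ is Cauchy.

The restriction of $F$ to $\Upsilon I$ is then Cauchy too, and its regular part is classified by a map $f\colon X \to \UU$ with $f^*\gamma_* = F^\ub$. The sets $T_q = \{\xi \mid \xi < q\}$ satisfy $T_p \ub T_q$ for $p < q$ and $T_q = \bigcup_{p<q} T_p$, so they are opens of $\Upsilon I$. Put $o = \gamma_*(T_{1/2})$. Then
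\[a \le a_{1/4} \le F(T_{1/3}) \le f^*(o) \le F(T_{1/2}).\]

It remains to see that $F(T_{1/2}) \le b$. Let $w$ be a term of the join defining $F(T_{1/2})$, so that every positive $v \le w$ meets $a_{1/2}$. Now $w$ is the join of the positive opens $w \wedge u$ with $u \in C(a_{1/2}, a_{3/4})$. Each such $u$ meets $a_{1/2}$, and so $w \le a_{3/4} \le b$.
\end{proof}

\begin{theorem}\label{thm:cube}
The following are equivalent for an overt locale $X$:
\begin{enumerate}
 \item $X$ is completely star-regular,
 \item $X$ is a sublocale of a power of $\UU$,
 \item $X$ is a sublocale of a product of metrisable locales.
\end{enumerate}
They imply that $X$ is uniformisable, and the converse holds under Dependent Choice.
\end{theorem}
\begin{proof}
Assume (i) and let $J$ be the set of all maps $X \to \UU$. By Lemma~\ref{lem:urysohn} every open of $X$ is a join of opens of the form $f^*(o)$. So the canonical map $X \to \UU^J$ is an embedding, which gives (ii). Clearly (ii) implies (iii).

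Assume (iii). If $B_\epsilon[a] \le b$ in a metric locale, then putting $a_q = B_{q\epsilon}[a]$ for $q \le 1$ gives a star-scale between $a$ and $b$. By Lemma~\ref{lem:star}, star-scales are stable under pullback and finite meets. So the opens of $X$ satisfying $b = \bigvee_{a \lll b} a$ form a subframe containing all opens pulled back from the factors, and (i) follows. In the same way, the entourages pulled back from the factors generate an admissible uniformity.

Finally, let $X$ be a uniform locale and $a \ub b$. By interpolation and Dependent Choice there are opens $b_t$, for dyadic $t \in [0,1]$, with $b_0 = a$, $b_1 = b$ and $b_t \ub b_{t'}$ for $t < t'$. Putting $a_q = \bigvee_{t < q} b_t$ for $q \le 1$ shows that $a \lll b$.
\end{proof}

\section{Metrisation}

To construct a metric we need an infinite sequence of successive roots. Without Dependent Choice, these have to be given by a formula. The following data suffices for this.

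\begin{definition}
A \emph{development} of an overt locale $X$ is a sequence of neighbourhoods $(D_n)_{n \in \N}$ such that
\[b = \bigvee\{a \mid D_n[a] \le b \text{ for some } n\}\]
for every $b \in \O X$.
\end{definition}

This corresponds to what is classically called a strong development. Nothing is assumed about composites of the $D_n$. By taking finite meets we may always suppose that they are symmetric and decreasing, and we do so from now on.

\begin{lemma}\label{lem:root}
Let $(D_n)$ be a development of $X$ and let $E$ be any neighbourhood. Put
\[c_n = \bigvee\{c \mid D_n^3[c] \text{ is $E$-small}\} \qquad\text{and}\qquad E^\sharp = \bigvee_{n} D_n \wedge (c_n \oplus c_n),\]
where powers denote composites. Then $E^\sharp$ is a symmetric neighbourhood and $(E^\sharp)^3 \le E$.
\end{lemma}
\begin{proof}
Let $b$ be $E$-small. Applying the definition of a development three times, and taking the largest of the three indices, we find that $b$ is the join of the opens $c$ with $D_n^3[c] \le b$ for some $n$. So the $c_n$ cover $X$ and $E^\sharp$ is reflexive. It is clearly symmetric.

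Now reason in the internal logic. Suppose that $(x_{i-1}, x_i) \in D_{n_i} \wedge (c_{n_i} \oplus c_{n_i})$ for $i = 1,2,3$, and let $n$ be the least of the $n_i$. All three steps lie in $D_n$ and some $x_j$ lies in $c_n$. So $x_j \in c$ for an open $c$ such that $D_n^3[c]$ is $E$-small. As $D_n$ is reflexive and symmetric, both $x_0$ and $x_3$ lie in $D_n^3[c]$. Thus $(x_0,x_3) \in E$.
\end{proof}

\begin{theorem}\label{thm:metr}
An overt locale is metrisable if and only if it has a development. In that case, for any sequence of neighbourhoods $(E_n)$ there is an admissible metric for which every $E_n$ is an entourage.
\end{theorem}
\begin{proof}
An admissible metric gives the development $(B_{2^{-n}})$. Conversely, given a development $(D_n)$ and neighbourhoods $(E_n)$, define
\[V_0 = 1, \qquad V_{n+1} = (V_n \wedge D_n \wedge E_n)^\sharp.\]
By Lemma~\ref{lem:root} these are symmetric neighbourhoods with $V_{n+1} \le V_{n+1}^3 \le V_n \wedge D_n \wedge E_n$. Put
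\[B_r = \bigvee\Bigl\{V_{n_1} \circ \dots \circ V_{n_k} \Bigm| k \ge 1,\ \textstyle\sum_i 2^{-n_i} < r\Bigr\}.\]
These opens satisfy the axioms of a metric, and $V_{n+1} \le B_{2^{-n}}$.

We claim that $B_{2^{-n}} \le V_n$. We prove, by induction on $k$ and for all $n$ at once, that $s = \sum_i 2^{-n_i} < 2^{-n}$ implies $V_{n_1} \circ \dots \circ V_{n_k} \le V_n$. Let $j$ be the least index with $\sum_{i \le j} 2^{-n_i} > s/2$. The terms before the $j$th, and those after it, each sum to less than $2^{-n-1}$. So by induction the corresponding composites lie in $V_{n+1}$, if they are present at all. Also $n_j \ge n+1$. Since $V_{n+1}$ is reflexive, the whole composite lies in $V_{n+1}^3 \le V_n$.

So the $V_n$ form a base for the metric uniformity. This therefore contains every $E_n$ and every $D_n$, and the latter makes it admissible.
\end{proof}

Lemma~\ref{lem:root} also has the following immediate consequence.

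\begin{corollary}\label{cor:fine}
On a metrisable locale the set of all neighbourhoods is an admissible uniformity.
\end{corollary}

Finally, we obtain a version of Urysohn's theorem.

\begin{corollary}\label{cor:urysohn}
Let $X$ be overt and suppose there is a sequence of pairs $a_n \Subset b_n$ such that $b = \bigvee\{a_n \mid b_n \le b\}$ for every open $b$. Then $X$ is metrisable.
\end{corollary}
\begin{proof}
The neighbourhoods $E_{a_n,b_n}$ form a development.
\end{proof}

\section{Completeness}

To ask whether a locale has a complete uniformity, it helps to have a notion of completeness which refers only to covers.

\begin{definition}
A $Z$-indexed proper filter $F$ on an overt locale $X$ \emph{converges} if there is a map $x\colon Z \to X$ with $x^* \le F$. If $\K$ is a set of covers of $X$, we say $X$ is \emph{$\K$-complete} if, for all $Z$, every $Z$-indexed proper filter that meets each member of $\K$ converges. When $\K$ is the set of all covers, we say $X$ is \emph{cover-complete}.
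\end{definition}

\begin{lemma}\label{lem:limit}
Let $F$ be a proper filter on a star-regular locale and put $F^\circ(b) = \bigvee_{a \Subset b} F(a)$. If $x$ is a locale map with $x^* \le F$, then $x^* = F^\circ$. Moreover, $F$ converges if and only if
\begin{equation}\label{eq:limit}
 a \Subset \bigvee C \implies F(a) \le \bigvee_{c \in C} F(c)
\end{equation}
for all opens $a$ and all sets of opens $C$.
\end{lemma}
\begin{proof}
Suppose $x^* \le F$. Star-regularity gives $x^* \le F^\circ$. If $a \Subset b$ and $w \in C(a,b)$, then
\[F(a) \wedge x^*(w) \le F(a \wedge w) \wedge x^*(w) \le {!}^*(w \between a) \wedge x^*(w) \le x^*(b).\]
Taking the join over $w$ gives $F(a) \le x^*(b)$, so $x^* = F^\circ$. For $a \Subset \bigvee C$ it follows that $F(a) \le \bigvee_{c \in C} x^*(c) \le \bigvee_{c \in C} F(c)$.

Conversely, assume \eqref{eq:limit}. The map $F^\circ$ lies below $F$ and preserves finite meets, so we need only show that it preserves joins. Given $C$, let $C' = \{c' \mid c' \Subset c \in C\}$, which has the same join. If $a \Subset \bigvee C$, then $F(a) \le \bigvee_{c' \in C'} F(c') = \bigvee_{c \in C} F^\circ(c)$, as required.
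\end{proof}

\begin{remark}
It is enough to test \eqref{eq:limit} on the generic proper filter meeting the covers in $\K$, so $\K$-completeness is a condition on $\O X$ and $\K$ alone. For a star-regular locale, cover-completeness says that every covering of an open can be deduced from the covers of the top element, using positivity and the star-below relation.
\end{remark}

\begin{lemma}\label{lem:complete}
A uniform locale is complete if and only if it is $\K$-complete for the set $\K$ of uniform covers. In particular, completely uniformisable locales are cover-complete.
\end{lemma}
\begin{proof}
If $\gamma$ is invertible, then every regular Cauchy filter is a frame homomorphism. So any Cauchy filter $F$ converges, as $F^\ub \le F$.

Conversely, suppose $x^* \le \gamma_*$ for some $x\colon \Cvar X \to X$. Since $\gamma_*$ is regular and $\ub$ is contained in $\Subset$, Lemma~\ref{lem:limit} gives $\gamma_* \le (\gamma_*)^\circ = x^*$. Thus $\gamma_*$ is a frame homomorphism. It is a section of $\gamma^*$ and its image generates $\O\Cvar X$, so it is inverse to $\gamma^*$.
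\end{proof}

The classical proof that the covers of a metric locale are uniform for the fine uniformity chooses a ball of nearly maximal radius. We cannot do this, but it turns out to be enough to compare two radii.

\begin{lemma}\label{lem:lebesgue}
Let $C$ be a cover of a metric locale $X$. Let $W$ be the set of pairs $(w,\epsilon)$ such that $w$ is $B_\epsilon$-small and $B_{2\epsilon}[w]$ lies below a member of $C$, and put $L_C = \bigvee_{(w,\epsilon) \in W} w \oplus w$. Then $L_C$ is a neighbourhood, and every Cauchy filter that meets the cover by $L_C$-small opens also meets $C$.
\end{lemma}
\begin{proof}
The opens $w$ occurring in $W$ cover $X$ by admissibility, so $L_C$ is reflexive.

Let $v$ be positive and $L_C$-small. It meets $w_0$ for some $(w_0,\epsilon_0) \in W$. We claim that every positive $B_{\epsilon_0}$-small open $v' \le v$ lies below a member of $C$. The open $(v \wedge w_0) \oplus v'$ is positive and lies in $L_C$. So there is a pair $(w,\epsilon) \in W$ such that $w$ meets both $w_0$ and $v'$, and then $v' \le B_{\epsilon_0}[w]$. If $\epsilon_0 \le \epsilon$, this gives $v' \le B_{2\epsilon}[w]$. If $\epsilon \le \epsilon_0$, then $w \le B_{\epsilon_0}[w_0]$ and so $v' \le B_{2\epsilon_0}[w_0]$. The order on $\Q$ is decidable, so the claim follows.

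Now let $F$ be a Cauchy filter. Then $F(v)$ is the join of the opens $F(v \wedge u)$, where $u$ is $B_{\epsilon_0}$-small and $v \wedge u$ is positive. By the claim, $F(v) \le \bigvee_{c \in C} F(c)$. If $F$ meets the cover by $L_C$-small opens, then these opens $F(v)$ have join $1$.
\end{proof}

\begin{theorem}\label{thm:complete}
Let $X$ be a metrisable locale.
\begin{enumerate}
 \item $X$ is completely uniformisable if and only if it is cover-complete.
 \item $X$ is completely metrisable if and only if it is $\{C_n \mid n \in \N\}$-complete for some sequence of covers $(C_n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both conditions are necessary by Lemma~\ref{lem:complete}. For sufficiency, fix an admissible metric.

i) Give $X$ the uniformity of all neighbourhoods, as in Corollary~\ref{cor:fine}. By Lemma~\ref{lem:lebesgue} its Cauchy filters meet every cover, and so they converge.

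ii) By Theorem~\ref{thm:metr} there is a second admissible metric for which all the neighbourhoods $B_{2^{-n}} \wedge L_{C_n}$ are entourages. By Lemma~\ref{lem:lebesgue} its Cauchy filters meet every $C_n$, and so they converge.
\end{proof}

\begin{remark}\label{rem:choice}
Classically, the completely uniformisable locales are the regular paracompact ones \cite{Isbell}. This cannot be proved without choice, even using excluded middle. Let $(A_i)_{i \in J}$ be nonempty sets with disjoint union $A$. The locale $J \times 2^A$ is a product of complete uniform locales, and it is covered by the opens $\{i\} \oplus [x_a = k]$ for $a \in A_i$ and $k \in 2$. A locally finite refinement has finitely many nonzero members in each compact open $\{i\} \oplus 1$, and each of these lies below only finitely many members of the cover. So it selects a nonempty finite subset of every $A_i$.
\end{remark}

\section{Descent}

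Theorems~\ref{thm:metr} and \ref{thm:complete} involve countability hypotheses, and Lemma~\ref{lem:collapse} lets us force these to hold. We now determine what is left.

\begin{definition}
A locale $X$ \emph{potentially} has a property if there is a positive overt locale $Y$ such that $X_Y$ has that property in $\Sh(Y)$.
\end{definition}

\begin{theorem}\label{thm:potential}
The following are equivalent for an overt locale $X$:
\begin{enumerate}
 \item $X$ is star-regular,
 \item $X$ is potentially metrisable,
 \item $X$ is potentially uniformisable.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i) and apply Lemma~\ref{lem:collapse} to the set of pairs $(a,b)$ with $a \Subset b$. Positivity and covers are preserved by change of base, so $a \Subset b$ implies $a_Y \Subset b_Y$. The constant opens form a base of $X_Y$, and $b_Y = \bigvee_{a \Subset b} a_Y$. So the generic enumeration of the pairs satisfies the hypothesis of Corollary~\ref{cor:urysohn} in $\Sh(Y)$. This gives (ii), which trivially implies (iii).

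Assume (iii), so that $X_Y$ is star-regular, and let $b \in \O X$. Then $1 \oplus b$ is the join of the opens $y \oplus a$ such that $a_Y \Subset b_Y$ holds over $y$. Applying $\pi_!$, we see that $b$ is the join of the opens $a$ for which this holds over some positive $y$. It remains to show that $a \Subset b$ for each such $a$.

The open $y \oplus 1$ is the join of the opens $y' \oplus w$ such that $y' \le y$ and $w_Y \in C(a_Y,b_Y)$ holds over $y'$. Applying $\pi_!$ again, $X$ is covered by the opens $w$ for which $y'$ can be taken positive. If such a $w$ meets $a$, then $w_Y$ meets $a_Y$. Hence $y' \oplus w \le 1 \oplus b$, and so $w \le b$. Thus $C(a,b)$ is a cover.
\end{proof}

The corresponding result for completeness is more delicate, since $X_Y$ has many covers which do not come from $X$. A filter meeting all the covers of $X$ need only meet these on a dense part of $Y$.

\begin{theorem}\label{thm:potential_complete}
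The following are equivalent for an overt locale $X$:
\begin{enumerate}
 \item $X$ is star-regular and cover-complete,
 \item $X$ is potentially completely metrisable,
 \item $X$ is potentially completely uniformisable.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). Use Lemma~\ref{lem:collapse} to enumerate both the pairs $a \Subset b$ and the covers of $X$. As before, $X_Y$ is metrisable, and the constant covers form a sequence in $\Sh(Y)$. By Theorem~\ref{thm:complete} it suffices to show that $X_Y$ is complete with respect to these.

So let $Z$ be a locale over an open of $Y$, and let $F$ be a $Z$-indexed proper filter on $X_Y$ which meets the constant covers. Then $a \mapsto F(a_Y)$ is a proper filter on $X$ meeting every cover. Hence there is a map $x\colon Z \to X$ with $x^*(a) \le F(a_Y)$. The induced map $Z \to X_Y$ over $Y$ has its inverse image below $F$ on the constant opens, and therefore on all opens. So $F$ converges. This proves (ii), which trivially implies (iii).

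Assume (iii). Then $X$ is star-regular by Theorem~\ref{thm:potential}, and $X_Y$ is star-regular and cover-complete in $\Sh(Y)$. Let $F\colon \O X \to \O Z$ be a proper filter meeting every cover. We will verify \eqref{eq:limit}. In $\Sh(Y)$, define a $Z_Y$-indexed proper filter on $X_Y$ by
\[F'(u) = \bigvee\{F(a)_Y \mid a_Y \le u\}.\]
If $y \oplus a' \le 1 \oplus a$ with $y$ positive, then $a' \le a$. Hence $F'(a_Y) = F(a)_Y$.

Let $\pi\colon Y \times Z \to Z$ be the projection. For opens of $Y \times Z$, write $u \sim v$ if $\pi_!(w \wedge u) = \pi_!(w \wedge v)$ for all $w$. This is a frame congruence, and so it defines a sublocale $Z'$. By Frobenius reciprocity it is enough to test $w$ of the form $y \oplus 1$. Since $\pi_!\pi^*$ is the identity, the composite $\O Z \to \O(Y \times Z) \to \O Z'$ is injective.

We claim that, after restriction to $Z'$, the filter $F'$ meets every cover of $X_Y$ in $\Sh(Y)$. Let $U$ be such a cover, defined over an open $y_0$ of $Y$, and let $m \le y_0 \oplus 1$ be the open of $Y \times Z$ given by $\bigvee_{u \in U} F'(u)$. We must show that $m \sim y_0 \oplus 1$. This amounts to showing that $\pi_!((y \oplus 1) \wedge m) = 1$ for every positive $y \le y_0$.

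In $Y \times X$, the open $y \oplus 1$ is the join of the opens $y' \oplus a$ such that $y' \le y$ and $a_Y$ lies below a member of $U$ over $y'$. Projecting to $X$, we see that the opens $a$ for which $y'$ can be taken positive form a cover of $X$. For each of these we have $y' \oplus F(a) \le (y \oplus 1) \wedge m$, and so $F(a) \le \pi_!((y \oplus 1) \wedge m)$. Since $F$ meets this cover, the claim follows.

Thus the restriction of $F'$ to $Z'$ converges in $\Sh(Y)$. If $a \Subset \bigvee C$ in $X$, then $a_Y \Subset \bigvee_{c \in C} c_Y$. So Lemma~\ref{lem:limit} gives $F(a)_Y \le \bigvee_{c \in C} F(c)_Y$ on $Z'$. As $\O Z \to \O Z'$ is injective, we conclude that $F(a) \le \bigvee_{c \in C} F(c)$.
\end{proof}

\section{Examples and applications}

We finish by comparing our conditions with the familiar separation axioms and by finding the exact logical strength of two classical theorems.

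\subsection{Regular and compact locales}

Ordinary regularity removes the obstruction to completeness.

\begin{proposition}
Every overt regular locale is star-regular and cover-complete. Hence it is potentially completely metrisable, and if it is metrisable then it is completely uniformisable.
\end{proposition}
\begin{proof}
Star-regularity follows from Lemma~\ref{lem:star}. Let $F$ be a proper filter meeting every cover and put $h(b) = \bigvee_{a \prec b} F(a)$. Then $h \le F$ and $h$ preserves finite meets. If $a \prec \bigvee C$, then $a^*$ together with the opens $c' \prec c \in C$ forms a cover. Since $F(a \wedge a^*) = 0$, we obtain $F(a) \le \bigvee_{c \in C} h(c)$. So $h$ preserves joins and $F$ converges. The rest follows from Theorems~\ref{thm:potential_complete} and \ref{thm:complete}.
\end{proof}

In the presence of compactness there is no need to assume interpolation.

\begin{proposition}
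A compact overt star-regular locale has exactly one admissible uniformity, which consists of all the neighbourhoods.
\end{proposition}
\begin{proof}
Let $E$ be a neighbourhood. Using star-regularity twice, we cover $X$ by opens $c$ such that $D^2[c]$ is $E$-small for some neighbourhood $D$. Take a finite subcover and let $D$ be the meet of the corresponding neighbourhoods. Then $D \circ D \le E$. So the neighbourhoods form a uniformity, and it is admissible by star-regularity. Given any admissible uniformity, the same argument can be run with $D$ an entourage, and it shows that $E$ is an entourage.
\end{proof}

\subsection{Weak regularity}

A locale is \emph{strongly weakly regular} if it is regular with respect to some interpolative relation contained in $\wkclo{a} \le b$. Uniformisable locales have this property, as does any overt locale with a base of weakly closed opens.

\begin{proposition}\label{prop:weak}
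Each of the following is equivalent to excluded middle:
\begin{enumerate}
 \item every strongly weakly regular overt locale is uniformisable,
 \item every overt locale with a base of weakly closed opens is star-regular.
\end{enumerate}
\end{proposition}
\begin{proof}
With excluded middle, the three relations in part (iii) of Lemma~\ref{lem:star} coincide, and so (i) follows from Theorem~\ref{thm:unif}. Clearly (i) implies (ii).

Assume (ii) and let $P \in \Omega$. Define $X$ by
\[\O X = \{(\alpha,\beta,\zeta) \in \Omega^3 \mid \zeta \le P,\ \beta \wedge P = \alpha \wedge \zeta\}.\]
Binary meets are computed componentwise, and the top element is $(\top,\top,P)$. The join of a family $(\alpha_i,\beta_i,\zeta_i)$ has components $\alpha = \bigvee_i \alpha_i$, $\zeta = \bigvee_i \zeta_i$ and $\beta = \bigvee_i \beta_i \vee (\alpha \wedge \zeta)$. Distributivity follows from the two defining conditions. Put
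\[a = (\top,\bot,\bot), \qquad b = (P,\top,P), \qquad z = (\bot,\bot,P).\]
A general element is the join of $\{a \mid \alpha\} \cup \{b \mid \beta\} \cup \{z \mid \zeta\}$. The opens $a$ and $b$ are positive, and $z$ is positive when $P$ holds. So $X$ is overt, and $(\alpha,\beta,\zeta)$ is positive if and only if $\alpha \vee \beta \vee \zeta$ holds. One checks that
\[a \vee b = 1, \qquad a \wedge z = 0, \qquad {!}^*(P) \le b, \qquad {!}^*(P) \le a \vee z,\]
and that $a \between b$ and $b \between z$ are both equivalent to $P$.

The basic opens are weakly closed. On $\wkclo{a}$ we have $z = 0$ and $b \le {!}^*(P) \le a$, so $a = 1$. On $\wkclo{b}$ we have $a \le {!}^*(P) \le b$, so $b = 1$. On $\wkclo{z}$ we have $a = 0$ and $b \le {!}^*(P) \le z$, so $z = 1$.

Hence $X$ is star-regular. Looking at first components in $a = \bigvee_{c \Subset a} c$, we find that $a \Subset a$. So $C(a,a)$ is a cover. Looking at second components, either $P$ holds or some $w \in C(a,a)$ lies above $b$. In the latter case $P$ would imply $w \between a$ and hence $b \le a$, which is false. Thus $P \vee \neg P$.
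\end{proof}

In sheaves on Sierpi\'nski space, with $P$ the open point, this locale is a space with just four points and discrete fibres. So uniformisability of a bundle cannot be tested fibre by fibre.

\subsection{The Stone--Isbell theorem}

For $\psi \in \Omega$, let $\Box\psi$ denote the proposition $\forall p \in \Omega.\ p \vee (p \Rightarrow \psi)$. Following \cite{EJP}, the topos is called \emph{scattered} if
\[\forall \psi \in \Omega.\ (\Box\psi \Rightarrow \psi) \Rightarrow \psi.\]
This follows from excluded middle and it also holds in sheaves on Sierpi\'nski space. It fails in $\Sh(\R)$, where $\Box\bot$ is false.

\begin{theorem}\label{thm:scattered}
The following are equivalent:
\begin{enumerate}
 \item the topos is scattered,
 \item every overt star-regular locale is potentially completely metrisable,
 \item every metrisable locale is completely uniformisable.
\end{enumerate}
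\end{theorem}
\begin{proof}
By Theorem~\ref{thm:potential_complete}, statement (ii) says that every overt star-regular locale is cover-complete. By Theorem~\ref{thm:complete}, statement (iii) says the same of metrisable locales. So (ii) implies (iii).

Assume (i). Let $F$ be a proper filter on a star-regular locale which meets every cover, and let $a \Subset \bigvee C$. Let $\psi$ be the proposition $F(a) \le \bigvee_{c \in C} F(c)$. By Lemma~\ref{lem:limit} and scatteredness, it suffices to prove $\psi$ under the assumption $\Box\psi$.

Under this assumption, each $w \in C(a,\bigvee C)$ either meets $a$, in which case it lies in $\bigvee C$, or satisfies $w \between a \Rightarrow \psi$. So $C \cup \{w \mid w \between a \Rightarrow \psi\}$ is a cover, and $F(a)$ is the join of the opens $F(a \wedge w)$ for $w$ in this cover. If $w \in C$, then $F(a \wedge w) \le \bigvee_{c \in C} F(c)$ trivially. If $w \between a \Rightarrow \psi$, then
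\[F(a \wedge w) \le F(a) \wedge {!}^*(\psi) \le \bigvee_{c \in C} F(c)\]
by the definition of $\psi$. Thus $\psi$ holds, and we have proved (ii).

Finally, assume (iii). Regard $\Omega$ as a discrete locale, and metrise $\Omega \times \R$ by declaring $d((p,t),(p',t')) < r$ when $p = p'$ and $|t - t'| < r$. Write $\R^\times$ for the open $(-\infty,0) \vee (0,\infty)$. Let $X$ be the sublocale of $\Omega \times \R$ defined by the relation
\[\{\top\} \oplus 1 \le \{\top\} \oplus \R^\times.\]
Informally, we delete the origin from the line indexed by $\top$. For rationals $r < s$, let $u(p,r,s)$ be the restriction of $\{p\} \oplus (r,s)$ to $X$. These opens form a base, and they are positive because $X$ contains $\Omega \times \R^\times$. So $X$ is overt and inherits an admissible metric. By (iii) it is cover-complete.

Suppose that $\Box\psi \Rightarrow \psi$. Let $Z$ be the sublocale of $1$ given by the nucleus $j(q) = ((q \Rightarrow \psi) \Rightarrow \psi)$. The least element of $\O Z$ is $j(\bot) = \psi$. Define a $Z$-indexed proper filter on $X$ by
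\[F(v) = j\bigl(\exists \epsilon \in \Q_+.\ u(\top,-\epsilon,\epsilon) \le v\bigr).\]

We claim that $F$ meets every cover $C$. Let $\phi(p)$ be the proposition that $u(p,-\epsilon,\epsilon)$ lies below a member of $C$ for some $\epsilon \in \Q_+$. We must prove $j(\phi(\top))$.

For any $p$, restrict the point $(p,0)$ of $\Omega \times \R$ to the closed sublocale of $1$ complementary to $p$. The open $\{\top\} \oplus 1$ pulls back to zero there, so we obtain a map into $X$. Now $X$ is covered by the basic opens which lie below members of $C$. Pulling this cover back along the map gives $p \vee \phi(p)$. Moreover, $p$ and $\phi(p)$ together imply $\phi(\top)$. So if $\phi(\top) \Rightarrow \psi$, then $p \vee (p \Rightarrow \psi)$ for all $p$. This is $\Box\psi$, which implies $\psi$. The claim is proved.

Hence $F$ converges. Let $a$ be the restriction of $\{\top\} \oplus 1$ to $X$. Then $a \Subset a$, since each $\{p\} \oplus 1$ lies in $a$ if it meets $a$. By the defining relation, $a$ is the join of the opens $c = u(\top,r,s)$ with $0 < r$ or $s < 0$. None of these contains any $u(\top,-\epsilon,\epsilon)$, so $F(c) = j(\bot)$ for each of them. Lemma~\ref{lem:limit} now gives $\top = F(a) \le j(\bot) = \psi$, which proves (i).
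\end{proof}

\begin{remark}
Interpreted in $\Sh(\R)$, the last construction is an explicit bundle of metric locales over the real line which has no complete uniformity. By Theorem~\ref{thm:potential_complete} it does not acquire one after pulling back along any open surjection. By contrast, every overt localic group is complete \cite[\S 5.2]{Manuell}, and so it is potentially completely metrisable in every topos.
\end{remark}

\end{document}
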